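\documentclass[aps,prl,twocolumn,floatfix,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\ket#1{\left|#1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Collisional breaking of spin symmetry and the limit of orientation locking\\ in spinor condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When a spinor condensate amplifies a single vortex-antivortex doublet, linear theory predicts that phase squeezing locks the orientations of the two created clouds and protects the spin symmetry. We show from the full many-body Hamiltonian that this protection fails. Collisions among the amplified atoms rotate the clouds in opposite directions and create an extensive pattern of longitudinal magnetization, while the clouds remain mirror images of each other. On well-resolved resonances the rotation is nonzero in every cylindrical trap, however strongly the condensate screens the collisions. For a large atom number $N$ and any finite number of modes, we derive the distribution of the relative angle throughout the amplification. The locking is best for about $N^{2/3}$ pairs, where the angle is of order $N^{-1/3}$.
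\end{abstract}

\maketitle

A system driven through an instability must choose among equivalent states, a situation met both in the early universe~\cite{Kibble1976} and in quenched superfluids~\cite{Zurek1985}. Fluctuations make the choice, but they need not break every symmetry. Which symmetries survive in an individual realization, and how accurately, is a basic question about such dynamics.

Spinor Bose-Einstein condensates (BECs) allow this question to be studied image by image~\cite{StamperKurn2013,Sadler2006}. In a BEC prepared in the Zeeman state $m=0$ ($\ket{0}$), collisions create pairs in $m=\pm1$ ($\ket{\pm1}$) and amplify their vacuum fluctuations~\cite{Leslie2009,Klempt2010}. In a tight trap, the magnetic field selects the amplified spatial mode~\cite{Klempt2009}.

Scherer {\it et al.}~\cite{Scherer2010,Scherer2013} observed that a degenerate vortex-antivortex doublet yields two clouds with a random but common orientation. Their linear theory explains this locking by phase squeezing, and produces longitudinal magnetization only if non-degenerate modes are amplified together. Optical parametric oscillators have related properties~\cite{Navarrete2008,Santos2006}. Beyond the linear regime, mean-field simulations by Saito {\it et al.}~\cite{Saito2006} showed that interactions distinguish vortices from standing waves and eventually break the chiral symmetry. Later studies treated the magnetization of extended gases~\cite{Barnett2011} and nonlinear mean-field dynamics near spin-spatial resonances~\cite{Wills2026}. To our knowledge, it has remained open whether the locking survives in the interacting quantum system, and how precise it can become.

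Here we answer both questions. We show that a single doublet breaks the spin symmetry by itself, through collisions that turn the two clouds against each other. The effect grows during the amplification, whereas the interference with more slowly growing modes fades. Its competition with atomic shot noise fixes the distribution of the relative angle and the best attainable locking. We first state these results and then derive them with controlled errors, without assuming a box potential, a uniform pair coupling, or a classical pump.

We set $\hbar=1$ and consider atoms of spin $F=1$ or $2$ in a cylindrically symmetric trap $V$, with
\begin{align}
\hat H={}&\sum_m\int\hat\psi_m^\dag\Big(-\frac{\nabla^2}{2M}+V-\mu+qm^2\Big)\hat\psi_m\nonumber\\
&+\frac1{2N}\sum_{abcd}g_{abcd}\int\hat\psi_a^\dag\hat\psi_b^\dag\hat\psi_c\hat\psi_d .
\label{eq:H}
\end{align}
The couplings are invariant under spin rotations and are fixed as $N\to\infty$. We write $g=g_{0000}=NU_0>0$. Let $\varphi_0>0$ be the normalized Gross-Pitaevskii ground state in $\ket0$, so that $H_0=-\nabla^2/2M+V+g\varphi_0^2-\mu\ge0$ and $H_0\varphi_0=0$. Contact interactions require a cutoff. We retain all eigenmodes of $H_0$ below an arbitrary fixed energy, and all equations of motion are projected onto them. We use polar coordinates $(r,\phi)$, where $r$ may include an axial coordinate. The Hamiltonian is invariant under spatial and spin rotations about $z$, the reflection $\phi\to-\phi$, and the spin flip $m\to-m$.

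The BEC starts in a coherent state, that is, in the vacuum of $\delta\hat\psi_m=\hat\psi_m-\sqrt N\varphi_0\delta_{m0}$. Up to a constant, $\hat H=\hat H_2+N^{-1/2}\hat H_3+N^{-1}\hat H_4$, where $\hat H_k$ has degree $k$ in the quadratures $z$ of the fields $\delta\hat\psi_m$. The quadratic part generates a linear flow $z\to T(t)z$. For $m=\pm1$ it reads
\begin{equation}
i\partial_t\delta\hat\psi_{\pm1}=H_{\rm eff}\delta\hat\psi_{\pm1}+\Omega\,\delta\hat\psi_{\mp1}^\dag ,
\end{equation}
with the pair coupling $\Omega(r)=NU_1\varphi_0^2$ and $H_{\rm eff}=H_0+q+\Omega$~\cite{Scherer2010}. A doublet with angular momentum $l\ge1$ consists of the solutions
\begin{gather}
\delta\psi_1=e^{\gamma t}u(r)f(\phi),\qquad \delta\psi_{-1}=e^{\gamma t}u(r)f^*(\phi),\nonumber\\
f=Ae^{il\phi}+Be^{-il\phi},\qquad i\gamma u=H_{\rm eff}u+\Omega u^*,
\label{eq:doublet}
\end{gather}
with $\gamma>0$ and $\int|u|^2=1$. Operators acting on radial functions include the appropriate centrifugal term.

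We call the doublet {\it dominant} if
\begin{equation}
T(t)=e^{\gamma t}\big[\Pi+O(e^{-\Gamma t})\big]
\label{eq:T}
\end{equation}
for some $0<\Gamma<\gamma$, where $\Pi$ is the spectral projector onto the fields~\eqref{eq:doublet}. We call it {\it isolated} if, in addition, no other mode grows exponentially, and the $\ket{\pm1}$ modes apart from the doublet and its squeezed partners stay bounded for all real $t$. Any $\Gamma<\gamma$ is then admissible.

The real coordinates $X_\alpha$ of $\Pi z$ are the real and imaginary parts of $A$ and $B$. They commute, because $T(t)$ multiplies them by $e^{\gamma t}$ and preserves commutators. Their vacuum distribution is Gaussian, and the symmetries make $A$ and $B$ independent circular Gaussians of equal variance. We define the pair number, the vortex imbalance and the orientation by
\begin{gather}
N_p=e^{2\gamma t}(|A|^2+|B|^2),\nonumber\\
\lambda=\frac{|A|^2-|B|^2}{|A|^2+|B|^2},\qquad 2l\theta=\arg(A^*B).
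\end{gather}
These are independent, $\theta$ is uniform, and $\lambda$ is uniform on $[-1,1]$. The small parameter of the theory is $E=e^{\gamma t}/\sqrt N$.

Our first result is that, for a dominant doublet, the magnetization $S_z=n_1-n_{-1}$ of the two clouds is
\begin{equation}
S_z\simeq s(r)\,\frac{N_p^2}{N}\,\lambda\sqrt{1-\lambda^2}\,\sin2l(\phi-\theta),
\label{eq:Sz}
\end{equation}
with a non-random profile $s(r)$. When both sides are integrated against a bounded function and applied to the initial state, they differ in norm by $O[e^{2\gamma t}(e^{-\Gamma t}+E^4)]$, uniformly for $E\le1$. The interference mechanism of Ref.~\cite{Scherer2010} is contained in the term $e^{-\Gamma t}$. If $E$ is small and fixed, this term vanishes as $N\to\infty$, and for $s\ne0$ a magnetization proportional to $N$ remains.

The second result concerns the orientations $\theta_m=\arg(Q_m)/2l$ read from an image through the moments
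\begin{equation}
Q_m=\int w(r)\,e^{2il\phi}\,n_m .
\end{equation}
Here $w\ge0$ is a fixed bounded weight with $w_1>0$, where $w_k=\int w^k|u|^2$. The quadrupole method of Ref.~\cite{Scherer2010} corresponds to $l=1$ and $w=r^2$ within the field of view. For an isolated doublet and $1\ll e^{2\gamma t}\ll N$, the relative angle $\Delta\theta=\arg(Q_1/Q_{-1})/2l$ obeys
\begin{equation}
\Delta\theta\simeq\frac{\zeta}{\sqrt{N_p(1-\lambda^2)}}+\kappa\,\lambda\,\frac{N_p}{N},
\qquad \kappa=\frac{\int ws}{2lw_1}.
\label{eq:main}
\end{equation}
Given $A$ and $B$, the variable $\zeta$ is Gaussian, with a variance between two positive constants. Precisely, let $b=e^{-\gamma t}+E^2$. Every sequence of $(N,t)$ in this range has a subsequence along which both sides of Eq.~\eqref{eq:main}, divided by $b$, have the same limiting distribution. Subsequences are needed only because the off-resonant modes make the statistics of $\zeta$ oscillate.

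For $\kappa\ne0$ the limiting variable is almost surely nonzero, so $|\Delta\theta|$ is of order $b$, neither larger nor smaller. Since $b\ge N^{-1/3}$, the best locking is
\begin{equation}
|\Delta\theta|\sim N^{-1/3},\quad\text{reached at}\quad N_p\sim N^{2/3}.
\label{eq:limit}
\end{equation}
Further amplification makes the locking worse, although the depletion of the BEC is still negligible.

The third result is that $\kappa\neq0$ on well-resolved resonances. Write the interaction as a spin-independent part of strength $g$ plus a fixed spin-dependent part multiplied by $\eta$, with $U_1\ne0$ and $g_{0000}=g$. Let $\epsilon$ be a level of $H_0$ whose eigenspace is spanned by $u_0(r)e^{\pm il\phi}$, with $u_0$ real and normalized. We exclude accidental resonances: no other pair of retained levels of opposite angular momenta has $\epsilon_a+\epsilon_b=2\epsilon$, and for $F=2$ no such pair has $\epsilon_a+\epsilon_b=8\epsilon$. Set $\bar\Omega=\int\Omega u_0^2$ and $q=-\epsilon-(1-d)\bar\Omega$, with a fixed detuning $|d|<1$. For small $\eta$ and any fixed $g>0$, the doublet is then isolated, $\gamma=|\bar\Omega|\sqrt{1-d^2}+O(\eta^2)$, and
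\begin{equation}
s=-\frac G\gamma u_0^2+O(1),\qquad \kappa=-\frac{G}{2l\gamma}+O(1).
\label{eq:kappa}
\end{equation}
The leading terms are of order $1/\eta$. They contain the screened interaction
\begin{equation}
G=\min_\chi\int\big[2\chi H_0\chi+g(u_0^2+2\varphi_0\chi)^2\big],
\label{eq:G}
\end{equation}
where $\chi$ runs over the retained real radial functions of angular momentum $2l$. If $\epsilon'>0$ is the lowest level of $H_0$ with that angular momentum, then for every cutoff
\begin{equation}
G\ge\frac{\int u_0^4}{1/g+2\max\varphi_0^2/\epsilon'}>0 .
\label{eq:Gbound}
\end{equation}
As $\eta\to0$, the conditional mean of $\zeta$ vanishes and its variance tends to $(w_2/w_1^2-1/2)/l^2$. Equation~\eqref{eq:main} then has no undetermined parameter.

The derivation starts from a bound on the fluctuations under the full dynamics. Let $\Phi$ be any fixed state with finitely many quanta of $\delta\hat\psi$ in finitely many modes. A position-resolved observable acting on $e^{-i\hat Ht}\Phi$ involves only finitely many modes above the cutoff. We include these in $z$ as modes that do not evolve. Constants $C$ may depend on $\Phi$ and on the cutoff, but not on $N$ or $t$. Since $\hat H$ conserves the atom number, all vectors below have finite moments of every order.

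By Eq.~\eqref{eq:T}, the quadratic form
\[
K=|\Pi z|^2+\int_0^\infty d\tau\,e^{-2\gamma\tau}|T(\tau)(1-\Pi)z|^2
\]
is finite and positive definite, and $i[\hat H_2,K]=2\gamma K-|(1-\Pi)z|^2\le2\gamma K$. We rescale it so that $K\ge1$. As for any harmonic oscillator, a polynomial $P$ of degree $k$ in $z$ satisfies $\|P\Psi\|\le C\|K^{k/2}\Psi\|$ and $|\langle P\rangle|\le C\langle K^{k/2}\rangle$. We claim that in the state $e^{-i\hat Ht}\Phi$
\begin{equation}
\langle K^k\rangle\le C_k\,e^{2k\gamma t}\qquad(k>0,\ t\ge0).
\label{eq:moments}
\end{equation}

Let $k$ be an odd integer. The commutator $i[\hat H_2,K^k]$ differs from $kK^{(k-1)/2}\,i[\hat H_2,K]\,K^{(k-1)/2}$ by a polynomial of degree $2k-2$. The commutators with $\hat H_3$ and $\hat H_4$ have degrees at most $2k+1$ and $2k+2$. Hence
\[
i[\hat H,K^k]-2k\gamma K^k\le C\Big(K^{k-1}+\frac{K^{k+1/2}}{\sqrt N}+\frac{K^{k+1}}N\Big).
\]
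For $0\le\tau\le t$ define $\rho=Ne^{2\gamma(\tau-t)}\le N$, $R=(K^k+\rho^k)^{-1}$ and $W=K^kR$. Then
\begin{align*}
\partial_\tau\langle W\rangle&=\rho^k\big\langle R\big(i[\hat H,K^k]-2k\gamma K^k\big)R\big\rangle\\
&\le C\big(\rho^{-1}\langle W\rangle^{1-1/k}+\sqrt{\rho/N}\,\langle W\rangle\big).
\end{align*}
We have used $\rho^kR^2K^{k+a}\le\rho^aW$ for $0\le a\le1$, $\rho^kR^2K^{k-1}\le\rho^{-1}W^{1-1/k}$, and Jensen's inequality. This is a linear inequality for $\langle W\rangle^{1/k}$. Its initial value and $\int_0^t d\tau/\rho$ are both $O(e^{2\gamma t}/N)$, while $\int_0^t d\tau\sqrt{\rho/N}\le1/\gamma$. Thus $\langle W\rangle^{1/k}\le Ce^{2\gamma t}/N$ at $\tau=t$. There $\rho=N$, so $\langle\min(K,N)^k\rangle\le Ce^{2k\gamma t}$, which H\"older's inequality extends to all $k>0$. Number conservation gives $\langle K^k\rangle\le CN^k$. The Cauchy-Schwarz inequality, applied to $K^k\le\min(K,N)^k(1+K/N)^k$, now proves Eq.~\eqref{eq:moments}.

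This bound controls an expansion of observables in powers of $E$. The leading terms of such an expansion were derived perturbatively by Geiger {\it et al.}~\cite{Geiger2021}, and series in a growing mode are familiar from fluid instabilities~\cite{Grenier2000}. We also need the remainder. Let $O$ be quadratic in $z$, write $\mathcal L_k=i[\hat H_k,\cdot\,]$, and define $O_{-1}=0$, $O_0(t)=e^{t\mathcal L_2}O$ and
\[
O_j(t)=\int_0^td\tau\,e^{(t-\tau)\mathcal L_2}\big[\mathcal L_3O_{j-1}(\tau)+\mathcal L_4O_{j-2}(\tau)\big].
\]
The polynomial $O_j$ has degree at most $j+2$. On symmetrically ordered polynomials, $e^{\tau\mathcal L_2}$ substitutes $T(\tau)z$ for $z$. On those of degree at most $k$ it therefore equals $e^{k\gamma\tau}[\Pi_k+O(e^{-\Gamma\tau})]$, where $\Pi_k$ evaluates the part of degree $k$ at $\Pi z$. By induction the bracket in the integral is $O(e^{(j+1)\gamma\tau})$, and so, coefficient by coefficient,
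\begin{equation}
O_j(t)=e^{(j+2)\gamma t}\big[o_j(X)+O(e^{-\Gamma t})\big],
\label{eq:Oj}
\end{equation}
with $o_j$ homogeneous of degree $j+2$.

The exact Heisenberg operator $O(t)$ differs from $\sum_{j\le J}N^{-j/2}O_j(t)$ by $\int_0^td\tau\,e^{i\hat H\tau}\mathcal R(t-\tau)e^{-i\hat H\tau}$, where
\[
\mathcal R=\frac{\mathcal L_3O_J+\mathcal L_4O_{J-1}}{N^{(J+1)/2}}+\frac{\mathcal L_4O_J}{N^{(J+2)/2}} .
\]
The numerators have degrees at most $J+3$ and $J+4$, and coefficients $O(e^{(J+2)\gamma(t-\tau)})$. By Eq.~\eqref{eq:moments}, the integral applied to $\Phi$ is $O(e^{2\gamma t}E^{J+1})$ for $E\le1$. Therefore
\begin{multline}
\Big\|\Big[e^{-2\gamma t}\big(O(t)-O_0(t)\big)-\sum_{j=1}^JE^jo_j(X)\Big]\Phi\Big\|\\
\le C\big(Ee^{-\Gamma t}+E^{J+1}\big).
\label{eq:expansion}
\end{multline}
The parts of highest degree obey the same recursion with Poisson brackets, which is the Taylor expansion of the Gross-Pitaevskii flow. Hence the $o_j$ follow by inserting into $O$ the formal classical solution
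\begin{equation}
\psi_m/\sqrt N=\varphi_0\delta_{m0}+\sum_{j\ge1}E^j\psi_m^{(j)},
\label{eq:series}
\end{equation}
with $\psi_1^{(1)}=uf$ and $\psi_{-1}^{(1)}=uf^*$. The higher terms are unique, because $j\gamma$ is not a growth rate of $T$ for $j\ge2$.

Symmetry now fixes the form of the magnetization. Consider the coefficients $o_j$ of $S_z(r,\phi=0)$. Spin rotations multiply $A$ and $B$ by a common phase. The odd coefficients therefore vanish, and the even ones are polynomials in $\sigma_0=|A|^2+|B|^2$, $\sigma_1+i\sigma_2=2AB^*$ and $\sigma_3=|A|^2-|B|^2$. The spin flip maps $(A,B)$ to $(B^*,A^*)$, which reverses $\sigma_3$ alone, and it reverses $S_z$. The reflection exchanges $A$ and $B$, which reverses $\sigma_2$ and $\sigma_3$, and it preserves $S_z(r,0)$. Every coefficient is thus odd in both $\sigma_2$ and $\sigma_3$. This gives $o_0=0$, which is the locking found in Ref.~\cite{Scherer2010}, but it allows $o_2=s(r)\sigma_2\sigma_3$. Rotating to a general $\phi$ and using Eqs.~\eqref{eq:Oj} and~\eqref{eq:expansion} with $J=3$, we obtain Eq.~\eqref{eq:Sz}.

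A weaker symmetry does survive. By the two rotations we may take $A,B\ge0$, and then $f^*(-\phi)=f(\phi)$. The product of the spin flip and the reflection leaves $\psi^{(1)}$ invariant, and by uniqueness every $\psi^{(j)}$. Hence
\begin{equation}
n_1(r,\theta+\phi)=n_{-1}(r,\theta-\phi)
\label{eq:mirror}
\end{equation}
to all orders of the series~\eqref{eq:series}. For a single mode with $l=0$ the same argument applies to the spin flip alone, and $S_z$ vanishes to all orders. The degeneracy of the doublet is thus what permits the collisional symmetry breaking.

To obtain Eq.~\eqref{eq:main} we apply Eq.~\eqref{eq:expansion} with $J=2$ to $D=Q_1-Q_{-1}$. Since $b\ge2Ee^{-\gamma t/2}$, the error is $o(b)$ if we choose $\Gamma>\gamma/2$. It remains to evaluate the linear evolution $D_0(t)$. Let $e_{\alpha m}(\vec r)$ be the doublet field belonging to $X_\alpha$, and define the quadratures
\[
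Y_{\alpha h}=\sum_{m=\pm1}m\int h\,\big(e_{\alpha m}^*\delta\hat\psi_m+{\rm h.c.}\big)
\]
for $h=h_c=w\cos2l\phi$ and $h=h_s=w\sin2l\phi$. By Eq.~\eqref{eq:doublet}, $e_{\alpha,-1}^*e_{\beta,-1}$ is the complex conjugate of $e_{\alpha,1}^*e_{\beta,1}$. It follows that the $Y$ commute with each other and vanish on the doublet. Their linear evolution $Y(t)$ is therefore bounded, and
\[
D_0(t)=e^{\gamma t}\sum_\alpha X_\alpha\big[Y_{\alpha h_c}(t)+iY_{\alpha h_s}(t)\big]+O(1).
\]
Moreover, $[X,Y(t)]=e^{-\gamma t}[X,Y]\to0$. Choose a subsequence on which $e^{-\gamma t}/b\to p$ and $Y(t)\to\bar Y$. On every $\Phi$ we then have
\[
\frac{D(t)}{b\,e^{2\gamma t}}\to p\sum_\alpha X_\alpha(\bar Y_{\alpha h_c}+i\bar Y_{\alpha h_s})+(1-p)\,o_2(X),
\]
together with $e^{-2\gamma t}Q_m(t)\to w_1A^*B$ and $e^{-2\gamma t}\int n_m\to\sigma_0$.

If self-adjoint operators converge on a core of a self-adjoint limit, their unitary groups converge strongly~\cite{Kato}. The limits above are polynomials in commuting quadratures. They act by multiplication on a space with Gaussian weight, where the vectors $\Phi$ form a core. Applying this fact to real linear combinations of the measured quantities shows that their joint characteristic function converges. Since $A^*B\ne0$ almost surely, we may pass to the limit in $2l\Delta\theta/b=\arg(1+D/Q_{-1})/b$. The term $o_2$, given by Eq.~\eqref{eq:Sz}, yields the second term of Eq.~\eqref{eq:main}.

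The other term yields $\zeta=\bar Y_*/(lw_1\sqrt{\sigma_0})$. Here $\bar Y_*$ is the combination of the $\bar Y$ with mode function $m\,w\sin2l(\phi-\theta)\,\psi_m^{(1)}$. As $X$ and $\bar Y$ are jointly Gaussian, $\zeta$ is Gaussian for given $X$, with bounded variance. The part of this mode function with angular momentum $\pm3l$ has squared norm $w_2\sigma_0/2$. That sector is independent of the sector $\pm l$, and its evolution has a bounded inverse. The variance is therefore also bounded below, which completes the proof of Eqs.~\eqref{eq:main} and~\eqref{eq:limit}.

We turn to well-resolved resonances. At $\eta=0$, the frequencies in a sector with $m\neq0$ and given angular momentum are $\epsilon_a-m^2\epsilon$, with positive Bogoliubov norm, and $m^2\epsilon-\epsilon_b$, with negative norm. By assumption the two kinds coincide only for the doublet. For small $\eta$ the other modes thus form invariant subspaces of definite norm. This norm is conserved, so their evolution changes lengths only by a factor $1+O(\eta)$, uniformly in $t$. The $\ket0$ sector has no exponential growth, since $H_0\ge0$ and $g>0$. Degenerate perturbation theory in the real span of $u_0$ and $iu_0$ gives the stated $\gamma$, and $u=u_0+O(\eta)$ up to a constant phase. Hence the doublet is isolated.

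As $\eta\to0$, the component of $\bar Y_*$ within the doublet modes is squeezed away, and the rest has vacuum statistics independent of $X$. The mode function has squared norm $w_2\sigma_0$, of which $w_1^2\sigma_0/2$ lies within the doublet modes. This gives the stated mean and variance of $\zeta$.

To find $s(r)$ we solve for $\psi^{(2)}$ and $\psi^{(3)}$ with $A,B>0$. At second order $\psi^{(2)}_{\pm1}=0$ and $\psi^{(2)}_{\pm2}=O(\eta)$. The pair density $\nu=2|u|^2(\sigma_0+2AB\cos2l\phi)$ deforms the BEC according to
\[
2i\gamma\psi_0^{(2)}=H_0\psi_0^{(2)}+2g\varphi_0^2\re\psi_0^{(2)}+g\varphi_0\nu+O(\eta),
\]
where the last term has the same angular dependence as $\nu$. Thus $\psi_0^{(2)}=\chi_0(r)+4AB\chi_2(r)\cos2l\phi$, with
\[
\chi_2=-g(H_0+2g\varphi_0^2)^{-1}\varphi_0u_0^2+O(\eta).
\]
To leading order this is the minimizer in Eq.~\eqref{eq:G}. The $\ket{\pm1}$ atoms feel the anisotropic potential $4ABv\cos2l\phi$, where $v=g(|u|^2+2\varphi_0\re\chi_2)$. Inserting the minimizer in Eq.~\eqref{eq:G} shows that $\int v|u|^2=G+O(\eta)$. The reduction of $G$ below $g\int u_0^4$ is the trapped form of the phonon-induced attraction known from mixtures~\cite{Bijlsma2000}.

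At third order, the isotropic part of $\nu$ and all terms containing $\chi_0$ drive $\ket1$ and $\ket{-1}$ with a common radial function times $f$ and $f^*$, respectively. The response has the same form and carries no magnetization. The anisotropic potential acts through
\[
2f\cos2l\phi=f^*+f_3,\qquad f_3=Ae^{3il\phi}+Be^{-3il\phi}.
\]
It adds $yf^*+y_3f_3$ to $\psi_1^{(3)}$ and $yf+y_3f_3^*$ to $\psi_{-1}^{(3)}$, where
\begin{equation}
3i\gamma y=H_{\rm eff}y+\Omega y^*+2AB\,vu,
\label{eq:y}
\end{equation}
and $y_3$ solves the same equation at angular momentum $3l$. Since $\im f^2=\im(f^*f_3)=\sigma_3\sin2l\phi$, comparison with Eq.~\eqref{eq:Sz} gives
\begin{equation}
s=\frac{2}{AB}\im\big[u^*(y-y_3)\big].
\label{eq:s}
\end{equation}
The response to a source is of order $1/\eta$ within the doublet modes and of order one elsewhere. Consequently $y_3=O(1)$, and $y$ is a complex multiple of $u$ up to $O(1)$. For the same reason, the omitted spin-dependent sources, which are $O(\eta)$, change $s$ only by $O(1)$.

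We multiply Eq.~\eqref{eq:y} by $u^*$, integrate, and take the real part. Equation~\eqref{eq:doublet} gives $\re\int u^*(H_{\rm eff}y+\Omega y^*)=\gamma\im\int u^*y$, and therefore
\[
-4\gamma\im\int u^*y=2AB\,[G+O(\eta)].
\]
Together with Eq.~\eqref{eq:s} this proves Eq.~\eqref{eq:kappa}. Finally, the triangle inequality gives $\|u_0^2\|\le\|u_0^2+2\varphi_0\chi\|+2\|\chi\|\max\varphi_0$. By the Cauchy-Schwarz inequality,
\[
\|u_0^2\|^2\le\Big(\frac1g+\frac{2\max\varphi_0^2}{\epsilon'}\Big)\big(g\|u_0^2+2\varphi_0\chi\|^2+2\epsilon'\|\chi\|^2\big),
\]
which proves Eq.~\eqref{eq:Gbound}. The BEC cannot screen the density modulation completely, because deforming it costs kinetic energy. The residual potential shifts the weaker vortex mode more than the stronger one. The imbalance is opposite in the two clouds, so their standing waves turn in opposite directions.

A ring trap with $F=1$ can be solved without assuming small $\eta$. Take the measure $d\phi/2\pi$, $\varphi_0=1$, $H_0=-\epsilon\partial_\phi^2$, $q=-\epsilon-\Omega$ and $0<|\Omega|<\epsilon$, and retain angular momenta up to at least $3$. The doublet $l=1$ is isolated, with $\gamma=|\Omega|$ and $\Omega u^*=i\gamma u$. Keeping all spin-dependent terms, we have
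\begin{gather*}
2i\gamma\chi_2=4\epsilon\chi_2+2g\re\chi_2+g+\Omega-i\gamma,\\
v=g+2(g+\Omega)\re\chi_2+2i\gamma\chi_2 ,
\end{gather*}
and Eqs.~\eqref{eq:y} and~\eqref{eq:s} become exact, with $H_{\rm eff}=0$ for $y$ and $H_{\rm eff}=8\epsilon$ for $y_3$. Their solution is
\begin{gather*}
1+2\re\chi_2=\frac{4\epsilon}{\gamma}\im\chi_2=\frac{2\epsilon(2\epsilon-\Omega)}{4\epsilon^2+2\epsilon g+\Omega^2},\\
s=-\frac{4\epsilon\,(2\epsilon\re v-\gamma\im v)}{\gamma(8\epsilon^2+\gamma^2)},
\end{gather*}
so that
\begin{equation}
\kappa=-\frac{2\epsilon(2\epsilon-\Omega)\big[2\epsilon g(2\epsilon-\Omega)-\Omega^2(4\epsilon+\Omega)\big]}{|\Omega|\,(8\epsilon^2+\Omega^2)(4\epsilon^2+2\epsilon g+\Omega^2)} .
\label{eq:ring}
\end{equation}
For $\Omega\to0$ this agrees with Eq.~\eqref{eq:kappa} for $G=2\epsilon g/(2\epsilon+g)$, which saturates the bound~\eqref{eq:Gbound}. Outside that limit, $\kappa$ vanishes at the special coupling $g=\Omega^2(4\epsilon+\Omega)/[2\epsilon(2\epsilon-\Omega)]$. There, Eq.~\eqref{eq:expansion} with $J=3$ and $\Gamma=3\gamma/4$ gives $\Delta\theta=O(N^{-2/5})$ at $e^{2\gamma t}=N^{4/5}$. The condition $\kappa\ne0$ in the limit~\eqref{eq:limit} thus cannot be dropped.

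The collisional mechanism has distinct signatures. For $N^{2/3}\ll N_p\ll N$, the scaled angle $N\Delta\theta/N_p$ is uniformly distributed between $-|\kappa|$ and $|\kappa|$. Its modulus in each image is fixed by the contrast of that image, since $\sqrt{1-\lambda^2}\simeq2|Q_1|/(w_1N_p)$. For a rough estimate we take the box model of Ref.~\cite{Scherer2010}, with $r_{\rm tf}=3.9~\mu$m, $l=1$ and a two-dimensional Thomas-Fermi profile. Then $\int u_0^4\ge1/\pi r_{\rm tf}^2$ and $\max\varphi_0^2=2/\pi r_{\rm tf}^2$, so Eq.~\eqref{eq:Gbound} gives $G\gtrsim\epsilon'/4\approx h\times25$~Hz. This is comparable to the pair coupling of about $h\times30$~Hz, which suggests that $\kappa$ is not small. That experiment has overlapping resonances and unresolved axial modes, and we make no comparison with its data. Our results are asymptotic in $N$ at fixed cutoff, and they do not describe the saturated amplifier.

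In summary, phase squeezing protects the spin symmetry of a vortex-antivortex doublet only at the linear level. Collisions reduce it to the mirror relation~\eqref{eq:mirror} and produce an extensive magnetization pattern without any second unstable mode. The relative orientation of the clouds is the sum of shot noise and a collisional rotation. On every well-resolved resonance of this kind, their competition limits the locking to order $N^{-1/3}$, a value reached long before the condensate is depleted.

\end{document}
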